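\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\def\zt{\zeta}
\def\si{\sigma}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\kk{\mathbf k}
\def\Sn{\mathfrak S_n}
\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\R{\mathbf R}
\begin{document}
\begin{titlepage}
\begin{center}
\Large
{\bf On Supercongruences for Schur Multiple Harmonic Sums}\\
\vspace{1.0 cm}
\normalsize
Claude. Autonomous unpublished manuscript\\
\vspace{0.5 cm}
\small MR Classifications: Primary 11M32; Secondary 05E05, 11A07, 11B68
\vfill
\end{center}
\begin{abstract}
Truncate a Schur multiple zeta value at $p-1$, where $p$ is prime, and
sum over all arrangements of its exponents.  Recently N. Kamiyama and
S. Rutard showed that the result is divisible by $p$ for large $p$.
Their experiments suggest divisibility by a higher power, governed by
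the largest square in the diagram.  We prove this for every skew
diagram, with an exponent that is often larger: it is the rank of the
diagram plus a term coming from the checkerboard coloring.  For
ordinary diagrams we show that this exponent is best possible for every
choice of parities.  The leading coefficient is an explicit polynomial
in Bernoulli numbers, so that the congruences of Wolstenholme and
Glaisher extend to all Schur functions.  We also show that a Schur
multiple zeta function with equal arguments vanishes at each negative
even integer to order exactly the rank.
\end{abstract}
\vfill
\end{titlepage}

\section{Introduction and Statement of Results}
For a prime $p$ and an integer $k$, let
\[
H(k)=\sum_{m=1}^{p-1}\frac1{m^k} .
\]
Wolstenholme's theorem says that $H(1)\equiv0\pmod{p^2}$ for $p\ge5$.
To state Glaisher's refinement of it \cite{G}, we introduce
indeterminates $z_3,z_5,\dots$ and put
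\[
c(k)=\begin{cases}1,&\text{$k$ even,}\\ 2,&\text{$k$ odd,}\end{cases}
\qquad
\ell(k)=\begin{cases}kz_{k+1},&\text{$k>0$ even,}\\
-\binom{k+1}2z_{k+2},&\text{$k>0$ odd.}\end{cases}
\]
In congruences modulo powers of $p$ we always give $z_j$ the value
$B_{p-j}/j$, where $B_i$ denotes a Bernoulli number.  Then
\begin{equation}
\label{glaisher}
H(k)\equiv\ell(k)p^{c(k)}\pmod{p^{c(k)+1}},\quad 1\le k\le p-3 .
\end{equation}
\par
Now let $\theta=\la/\mu$ be a skew Young diagram with $n\ge1$ cells,
numbered $1,\dots,n$.  We call $\theta$ ordinary if $\mu$ is empty.
For $\kk=(k_1,\dots,k_n)\in\Z^n$ define the Schur multiple harmonic sum
\[
H_\theta(k_1,\dots,k_n)=\sum_T\frac1{T_1^{k_1}\cdots T_n^{k_n}},
\]
where $T$ runs over the semistandard tableaux of shape $\theta$ with
entries in $\{1,\dots,p-1\}$, and $T_i$ is the entry in cell $i$.  This
is a truncation of the Schur multiple zeta value of Nakasuji, Phuksuwan
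and Yamasaki \cite{NPY}.  Our subject is the symmetric sum
\[
S_\theta(\kk)=\sum_{\si\in\Sn}H_\theta(k_{\si(1)},\dots,k_{\si(n)}) .
\]
If $\theta$ is a single column, then $H_\theta$ is the usual multiple
harmonic sum.  In that case Hoffman \cite{H2} showed that $p$ divides
$S_\theta(\kk)$ for positive $k_i$ and large $p$, and analogues of
(\ref{glaisher}) were found by Zhou and Cai \cite{ZC} and, for equal
exponents, by Zhao \cite{Z}.  Recently Kamiyama and Rutard \cite{KR}
extended the divisibility by $p$ to Schur sums.  They also found
experimentally that, for large $p$, the symmetric sum appears to vanish
modulo higher powers of $p$, the exponent being governed by the side of
the largest square in the diagram.
\par
We prove that this is so, and that the largest square accounts for only
part of the divisibility.  Two statistics of $\theta$ are involved.  Let
\[
V=\{\la_i-i\}_{i\ge1}\setminus\{\mu_i-i\}_{i\ge1},\qquad
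U=\{\mu_i-i\}_{i\ge1}\setminus\{\la_i-i\}_{i\ge1} .
\]
These sets have the same finite size $r$, the rank of $\theta$ in the
sense of Nazarov and Tarasov \cite{NT} (see also \cite{S2}).  The number
of cells of $\theta$ with content $x$ is
\begin{equation}
\label{diag}
\#\{v\in V:v\ge x\}-\#\{u\in U:u\ge x\} ,
\end{equation}
so $r$ is at least the side of any square in $\theta$.  For an ordinary
diagram $r$ is the side of the Durfee square.  Next, color $\theta$ like
a checkerboard, and let $d$ be the absolute value of the difference
between the numbers of black and white cells.
\par
Let $e$ be the number of even entries of $\kk$, let $w=k_1+\dots+k_n$,
and let $\bar w\in\{0,1\}$ be the residue of $w$ modulo 2.  We set
\begin{equation}
\label{nu}
\nu=r+\max\{d-e,\ \bar w\} .
\end{equation}
For $C\subseteq\{1,\dots,n\}$ write $k_C=\sum_{i\in C}k_i$.  Call $p$
good for $\kk$ if no $k_C$ with $C$ nonempty is congruent to $0$ or $-1$
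modulo $p-1$.  When the $k_i$ are positive, every $p\ge w+3$ is good.
\begin{thm}
\label{main}
If $p$ is good for $\kk$, then $S_\theta(\kk)\equiv0\pmod{p^\nu}$.
If the $k_i$ are positive and $p\ge w+3$, then
\[
S_\theta(\kk)\equiv L_{\theta,\kk}\,p^\nu\pmod{p^{\nu+1}},
\]
where the polynomial $L_{\theta,\kk}\in\Z[z_3,z_5,\dots]$ is independent
of $p$ and is given by equation {\rm(\ref{Ldef})} below.
\end{thm}
Since $\nu\ge r$, this contains the congruence suggested in \cite{KR}.
When all exponents are equal no symmetrization is needed, and we get a
Wolstenholme theorem for the skew Schur function $s_\theta$.
\begin{cor}
\label{wol}
For $k\ge1$ and $p\ge nk+3$, the number
\[
s_\theta\left(1,\frac1{2^k},\dots,\frac1{(p-1)^k}\right)
\]
is divisible by $p^r$ if $k$ is even, and by $p^{r+d}$ if $k$ is odd.
\end{cor}
For example, if $p\ge11$ then
\begin{align*}
s_{(2,2)}\left(1,\tfrac12,\dots,\tfrac1{p-1}\right)
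&\equiv\frac19B_{p-3}^2\,p^2\pmod{p^3},\\
s_{(3,2,1)}\left(1,\tfrac12,\dots,\tfrac1{p-1}\right)
&\equiv\left(\frac17B_{p-3}B_{p-7}-\frac4{25}B_{p-5}^2\right)p^4
\pmod{p^5} .
\end{align*}
Every staircase has $d=r$, so for staircases with odd $k_i$ the exponent
is twice the side of the largest square.
\par
Theorem \ref{main} is proved in \S2.  It rests on the following formula,
in which $\chi^\theta$ is the character of $\Sn$ attached to $\theta$,
and $C\in\si$ means that $C$ is the set of elements of a cycle of $\si$.
\begin{thm}
\label{char}
For every $\theta$ and every $\kk\in\Z^n$,
\[
S_\theta(\kk)=\sum_{\si\in\Sn}\chi^\theta(\si)\prod_{C\in\si}H(k_C) .
\]
\end{thm}
For a row or a column this is the finite form of Hoffman's symmetric sum
formulas \cite{H1}.  The polynomial in Theorem \ref{main} is
\begin{equation}
\label{Ldef}
L_{\theta,\kk}=\sum_{c(\si)=\nu}\chi^\theta(\si)\prod_{C\in\si}\ell(k_C),
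\quad\text{where}\quad c(\si)=\sum_{C\in\si}c(k_C) .
\end{equation}
\par
The terms of (\ref{Ldef}) have varying signs, so one has to ask whether
$\nu$ is the true order of vanishing.  We give two answers.  The first
concerns the leading polynomial.
\begin{thm}
\label{nonzero}
Let the $k_i$ be positive.  Then $L_{\theta,\kk}\ne0$ in each of the
following cases:
\begin{enumerate}
\item[\rm(a)] all the $k_i$ are even;
\item[\rm(b)] $\theta$ is ordinary and all the $k_i$ are equal;
\item[\rm(c)] $|k_C-k_{C'}|\ge2$ for all distinct nonempty $C,C'$, and
either $\theta$ is ordinary or $e\ge r$.
\end{enumerate}
\end{thm}
We do not prove that the value of $L_{\theta,\kk}$ is nonzero modulo
infinitely many $p$.  Already for one cell with $k_1=1$, that is the
assertion that infinitely many primes are not Wolstenholme primes.  Our
second answer avoids this difficulty by letting $\kk$ vary.  It shows
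that for ordinary diagrams no function of $\theta$ and $e$ can improve
on (\ref{nu}) in the first assertion of Theorem \ref{main}.
\begin{thm}
\label{sharp}
Let $0\le e\le n$, and suppose that $\theta$ is ordinary or that
$e\ge r$.  There is a vector $\kk$ of negative integers, exactly $e$ of
them even, such that every sufficiently large prime $p$ is good for
$\kk$ and $S_\theta(\kk)$ has $p$-adic valuation exactly $\nu$.  For each
such $p$ the same holds for some vector of positive integers with the
same parities.
\end{thm}
The rank also controls the trivial zeros of the function
\[
\zt_\theta(x)=s_\theta(1,2^{-x},3^{-x},\dots),\quad\operatorname{Re}x>1 .
\]
This is a polynomial in $\zt(x),\zt(2x),\dots,\zt(nx)$, and so is
meromorphic in the plane.  When $\theta$ is a column it is
$\zt(x,\dots,x)$, which Kamano \cite{K} showed to vanish at the negative
even integers.
\begin{thm}
\label{trivial}
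Let $\theta$ be any skew diagram and $m$ a positive integer.  Then
$\zt_\theta(x)$ has a zero of order exactly $r$ at $x=-2m$.  Moreover,
the integer $s_\theta(1,2^{2m},\dots,(p-1)^{2m})$ has $p$-adic valuation
exactly $r$ for all sufficiently large $p$.
\end{thm}
The last three theorems come down to the nonvanishing of two kinds of
determinants, and are proved in \S3.

\section{Symmetric Functions}
Our notation is that of Macdonald \cite[Ch. I]{Mac}, except that we write
$P_j$ for the $j$th power sum, since $p$ is a prime.  The formula of
Frobenius reads
\begin{equation}
\label{frob}
s_\theta=\frac1{n!}\sum_{\si\in\Sn}\chi^\theta(\si)\prod_{C\in\si}P_{|C|},
\end{equation}
where the $\chi^\theta(\si)$ are integers.  Kamiyama and Rutard
\cite[Lemma 15]{KR} observed that $S_\theta(\kk)$ is the value of a
symmetric polynomial.  We identify that polynomial by polarizing
(\ref{frob}).
\begin{proof}[Proof of Theorem \ref{char}]
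We show that for invertible variables $x_1,\dots,x_N$,
\begin{equation}
\label{polar}
\sum_{\tau\in\Sn}\sum_T\prod_{i=1}^nx_{T_i}^{k_{\tau(i)}}
=\sum_{\si\in\Sn}\chi^\theta(\si)\prod_{C\in\si}\sum_{m=1}^Nx_m^{k_C},
\end{equation}
where the entries of $T$ are at most $N$.  The theorem is the case
$N=p-1$, $x_m=1/m$.
\par
Take new variables $t_1,\dots,t_n$, put $y_m=\sum_it_ix_m^{k_i}$, and
evaluate (\ref{frob}) at $y_1,\dots,y_N$.  The coefficient of
$t_1\cdots t_n$ in $s_\theta(y)=\sum_Ty_{T_1}\cdots y_{T_n}$ is the
left-hand side of (\ref{polar}).  Its coefficient in
\[
\prod_{C\in\si}P_{|C|}(y)=\prod_{C\in\si}\sum_m\prod_{i\in C}y_m
\]
is found by choosing a different $t_{\tau(i)}$ from the factor indexed by
each $i$.  It is therefore
\[
\sum_{\tau\in\Sn}\prod_{C\in\si}\sum_mx_m^{k_{\tau(C)}}
=\sum_{\tau\in\Sn}\ \prod_{C\in\tau\si\tau^{-1}}\sum_mx_m^{k_C} .
\]
Multiply by $\chi^\theta(\si)/n!$ and sum over $\si$.  Since
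$\chi^\theta$ is a class function, each of the $n!$ permutations $\tau$
contributes the same amount, and (\ref{polar}) follows.
\end{proof}
We need the following classical facts about the factors $H(k)$, and
include the short proof.
\begin{lem}
\label{power}
If $k\not\equiv0,-1\pmod{p-1}$, then $H(k)\equiv0\pmod{p^{c(k)}}$.  If
$1\le k\le p-3$, then {\rm(\ref{glaisher})} holds.
\end{lem}
\begin{proof}
Either hypothesis forces $p\ge5$.  Multiplication by a primitive root
shows that $p$ divides $H(k)$ unless $p-1$ divides $k$.  For odd $k$,
\[
m^{-k}+(p-m)^{-k}\equiv
-kp\,m^{-k-1}-\frac{k(k+1)}2p^2m^{-k-2}\pmod{p^3} .
\]
Since $p$ divides $H(k+2)$, summing over $m$ gives
\begin{equation}
\label{oddk}
2H(k)\equiv-kpH(k+1)\pmod{p^3},
\end{equation}
and the first assertion follows.
\par
For even $k$ with $2\le k\le p-3$, put $K=p(p-1)-k$.  By Euler's theorem,
the Bernoulli formula for power sums and the von Staudt--Clausen theorem,
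\[
H(k)\equiv\sum_{m=1}^{p-1}m^K\equiv pB_K\pmod{p^2} .
\]
Kummer's congruence gives $B_K\equiv kB_{p-1-k}/(k+1)\pmod p$.  This is
(\ref{glaisher}) for even $k$, and (\ref{oddk}) then gives it for odd $k$.
\end{proof}
Next we determine which permutations can contribute to Theorem
\ref{char}.  Given a function $f$ on the positive integers, extend it by
$f(j)=0$ for $j<0$, and let
\[
\Delta_\theta(f)=\det\bigl(f(v-u)\bigr)_{u\in U,\,v\in V} .
\]
Here the rows are listed by decreasing $u$ and the columns by increasing
$v$.  The next lemma is due to Stanley \cite{S2} (see also \cite{CS}).
\begin{lem}
\label{bottom}
Give each $P_j$ degree $1$.  Then $s_\theta$ has no terms of degree less
than $r$, and its part of degree $r$ is $\pm\Delta_\theta(f)$ with
$f(j)=P_j/j$.
\end{lem}
\begin{proof}
For $N$ at least the length of $\la$, the Jacobi--Trudi identity is
\[
s_\theta=\det\bigl(h_{(\la_i-i)-(\mu_j-j)}\bigr)_{1\le i,j\le N} .
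\]
Here $h_0=1$ and $h_j=0$ for $j<0$, while for $j>0$ the function $h_j$ is
$P_j/j$ plus terms of higher degree.  The $r$ rows with $\la_i-i\in V$
contain no entry $h_0$.  Each remaining row contains exactly one, and
these lie in the columns with $\mu_j-j\notin U$.  So every term of the
determinant has degree at least $r$, and a term of degree $r$ must use
all the entries $h_0$.  What is left is the minor indexed by $V$ and $U$.
\end{proof}
\begin{prop}
\label{cost}
If $\chi^\theta(\si)\ne0$, then $\si$ has at least $r$ cycles, and $k_C$
is odd for at least $\nu-r$ of them.  Hence $c(\si)\ge\nu$, and equality
implies that $\si$ has exactly $r$ cycles.
\end{prop}
\begin{proof}
The first bound follows from (\ref{frob}) and Lemma \ref{bottom}.  By the
Murnaghan--Nakayama rule \cite[\S7.17]{S1}, the diagram $\theta$ is a
disjoint union of border strips whose sizes are the cycle lengths of
$\si$.  The colors alternate along a border strip, so at least $d$ of
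these sizes are odd.  At most $e$ cycles contain an index $i$ with $k_i$
even.  Thus at least $d-e$ cycles have odd length and involve only odd
$k_i$, and for these $k_C$ is odd.  Also, if $w$ is odd then some $k_C$
is odd.  This gives the second bound.  Finally, $c(\si)$ is the number of
cycles plus the number of cycles with $k_C$ odd.
\end{proof}
\begin{proof}[Proof of Theorem \ref{main}]
If $p$ is good, then by Lemma \ref{power} the term belonging to $\si$ in
Theorem \ref{char} is divisible by $p^{c(\si)}$.  By Proposition
\ref{cost} we have $c(\si)\ge\nu$ in every nonzero term.  Modulo
$p^{\nu+1}$ only the terms with $c(\si)=\nu$ remain.  For positive $k_i$
and $p\ge w+3$, we may apply (\ref{glaisher}) to each of their factors.
\end{proof}
\begin{proof}[Proof of Corollary \ref{wol}]
The number in question is $S_\theta(k,\dots,k)/n!$, and $p>n$.  For even
$k$ we have $e=n\ge d$ and $\bar w=0$, so $\nu=r$.  For odd $k$ we have
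$e=0$ and $d\equiv n\equiv w\pmod2$, so $\nu=r+d$.
\end{proof}
\par\noindent
{\bf Remark.} The refined Kaneko--Zagier conjecture (see \cite{OSY})
predicts a counterpart of Theorem \ref{main} for $t$-adic symmetric
multiple zeta values, and the same proof supplies it.  Let the $k_i$ be
positive.  Evaluate (\ref{polar}) at the $2M$ variables $1/m$ and
$1/(t-m)$, $1\le m\le M$, and let $M\to\infty$ in each coefficient of the
resulting power series in $t$.  The $k$th power sum tends to
\[
(1+(-1)^k)\zt(k)+(-1)^k\sum_{j\ge1}\binom{k+j-1}j\zt(k+j)t^j,
\]
the first term being absent for $k=1$.  Modulo even zeta values this
begins with $\ell(k)t^{c(k)}$, where now $z_j=\zt(j)$.  So the limit of
(\ref{polar}) lies in $\Q[\pi^2,\zt(3),\zt(5),\dots][[t]]$, and it is
congruent to $L_{\theta,\kk}(\zt(3),\zt(5),\dots)t^\nu$ modulo the ideal
$(\pi^2,t^{\nu+1})$.

\section{Proof of Theorems \ref{nonzero}, \ref{sharp} and \ref{trivial}}
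We begin with the determinant $\Delta_\theta(f)$, whose matrix has a
region of zeros in one corner.  For Cauchy matrices the following lemma
is due to Yan, Yang and Zhou \cite{YYZ}.  For totally positive matrices
it is related to the positivity of Kazhdan--Lusztig immanants \cite{RS},
and the argument by condensation appears in \cite{CSB}.
\begin{lem}
\label{stair}
Let $M$ be a real $r\times r$ matrix, and let $D$ be a set of positions
$(i,j)$ with $i+j\le r$ that forms a Young diagram in the upper left
corner.  Suppose that $M$ vanishes on $D$, and that every square
submatrix avoiding $D$ has positive determinant.  Then
$(-1)^{|D|}\det M>0$.
\end{lem}
\begin{proof}
We argue by induction on $r$.  If $D$ is empty the claim is part of the
hypothesis, so let $D$ be nonempty.
\par
Suppose first that $D$ contains a position $(i,j)$ with $i+j=r$.  Then
the upper left $i\times j$ block is zero, and
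$\det M=(-1)^{ij}\det M'\det M''$, where $M'$ is the upper right
$i\times i$ block and $M''$ is the lower left $j\times j$ block.  These
two blocks satisfy the hypotheses, and between them they contain the
other $|D|-ij$ positions of $D$.  The claim follows.
\par
Otherwise $i+j\le r-1$ on $D$, and so $r\ge3$.  Let subscripts denote
deleted rows and superscripts deleted columns.  The Desnanot--Jacobi
identity is
\[
\det M\,\det M_{1,r}^{1,r}=\det M_1^1\,\det M_r^r-\det M_1^r\,\det M_r^1 ,
\]
and all five submatrices satisfy the hypotheses.  Let $a$ and $b$ be the
lengths of the first row and first column of $D$.  The matrices $M_r^r$,
$M_1^r$ and $M_r^1$ contain $|D|$, $|D|-a$ and $|D|-b$ positions of $D$
respectively, while $M_1^1$ and $M_{1,r}^{1,r}$ each contain
$|D|-a-b+1$.  So the first product on the right has sign $(-1)^{a+b+1}$
and the second has the opposite sign.  Their difference has sign
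$(-1)^{a+b+1}$, whence $\det M$ has sign $(-1)^{|D|}$.
\end{proof}
\begin{prop}
\label{moment}
Suppose that
\[
f(j)=\alpha\beta^j\int_0^\infty\xi^j\,d\omega(\xi),\quad j\ge1,
\]
where $\alpha\beta\ne0$ and $\omega$ is a positive measure on
$(0,\infty)$ with infinite support.  Then $\Delta_\theta(f)\ne0$.
\end{prop}
\begin{proof}
After scaling rows and columns we may take $\alpha=\beta=1$.  Write
$U=\{u_1<\dots<u_r\}$ and $V=\{v_1<\dots<v_r\}$.  Since (\ref{diag}) is
never negative and $U,V$ are disjoint, we have $u_i<v_i$ for all $i$.
The $(i,j)$ entry of our matrix is zero exactly when $v_j<u_{r+1-i}$.
These positions form a Young diagram $D$, on which $i+j\le r$.
\par
Consider a square submatrix avoiding $D$, with rows $U'$ and columns $V'$
of size $q$.  By Andr\'eief's identity its determinant is
\[
\int_{0<\xi_1<\dots<\xi_q}\det(\xi_l^{-u})_{u\in U',\,l}\,
\det(\xi_l^{v})_{v\in V',\,l}\;d\omega(\xi_1)\cdots d\omega(\xi_q) .
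\]
Both factors are generalized Vandermonde determinants with increasing
exponents, so both are positive.  The domain has positive measure because
the support of $\omega$ is infinite.  Now apply Lemma \ref{stair}.
\end{proof}
\begin{proof}[Proof of Theorem \ref{trivial}]
We obtain $\zt_\theta(x)$ from $s_\theta$ by substituting
\[
P_j=\zt(jx)=j\zt'(-2mj)(x+2m)+O\bigl((x+2m)^2\bigr) .
\]
By Lemma \ref{bottom},
\[
\zt_\theta(x)=\pm\Delta_\theta(f)(x+2m)^r+O\bigl((x+2m)^{r+1}\bigr),
\quad f(j)=\zt'(-2mj) .
\]
The functional equation gives
\[
f(j)=\frac{(-1)^{mj}(2mj)!\,\zt(2mj+1)}{2(2\pi)^{2mj}}
=\frac{(-1)^{mj}}{2(2\pi)^{2mj}}\int_0^\infty\frac{y^{2mj}\,dy}{\exp(y)-1},
\]
so Proposition \ref{moment} applies with $\xi=y^{2m}$.
\par
In the same way, $P_j(1,2^{2m},\dots,(p-1)^{2m})$ is a polynomial in $p$
with lowest term $B_{2mj}\,p$.  Hence the value of $s_\theta$ is a
polynomial in $p$ over $\Q$, equal to $\pm\Delta_\theta(f)p^r$ plus
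higher powers, where now
\[
f(j)=\frac{B_{2mj}}j
=-4m(-1)^{mj}\int_0^\infty\frac{y^{2mj-1}\,dy}{\exp(2\pi y)-1} .
\]
Again $\Delta_\theta(f)\ne0$, so the valuation is $r$ for all large $p$.
\end{proof}
For odd exponents the leading term is a block determinant to which
Proposition \ref{moment} does not apply.  When $k=1$ the same variable
$z_j$ can occur in all three of its nonzero blocks, and we must rule out
cancellation.  To make an induction possible we allow more general
coefficients.
\begin{lem}
\label{block}
Let $R,R',K,K'$ be finite sets of integers with
\[
|R|-|K'|=|K|-|R'|=d\ge0 .
\]
Let $\delta_\alpha$ $(\alpha\in R)$ and $\ep_\beta$ $(\beta\in K)$ be
$|R|+|K|$ distinct rational numbers, and let $z_j$ $(j\in\Z)$ be
indeterminates.  Then the matrix
\[
\begin{pmatrix}
\bigl(z_{\alpha+\beta}\bigr)_{\alpha\in R,\,\beta\in K'}&
\bigl((\delta_\alpha-\ep_\beta)z_{\alpha+\beta}\bigr)_{\alpha\in R,\,\beta\in K}\\[4pt]
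0&\bigl(z_{\alpha+\beta}\bigr)_{\alpha\in R',\,\beta\in K}
\end{pmatrix}
\]
has nonzero determinant.
\end{lem}
\begin{proof}
If $d=0$, the determinant is a product of two determinants of the form
$\det(z_{\alpha+\beta})$.  In such a determinant the variable of largest
index occurs only once, and its cofactor has the same form.  So both
factors are nonzero.
\par
Now let $d>0$, and use induction on the size of the matrix.  The sets $R$
and $K$ are nonempty.  Let $\alpha,\alpha',\beta,\beta'$ be the largest
elements of $R,R',K,K'$, and consider those of the positions
\[
\mathrm{I}=(\alpha,\beta')\in R\times K',\quad
\mathrm{II}=(\alpha,\beta)\in R\times K,\quad
\mathrm{III}=(\alpha',\beta)\in R'\times K
\]
that exist.  The variable $z$ of largest index in the matrix can occur
only at these positions.  There are four cases.
\par
(i) If $z$ occurs at just one position, its coefficient in the
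determinant is a nonzero constant times the complementary minor.  This
minor is of the type in the lemma, with $d-1$ in place of $d$ for
position II and with the same $d$ otherwise.
\par
(ii) Suppose $z$ occurs at I and III, and possibly at II.  Position II
shares a row with I and a column with III.  So the coefficient of $z^2$
is, up to sign, the minor complementary to I and III, which is of the
same type.
\par
(iii) Suppose $z$ occurs at I and II only, so that $\beta=\beta'$.
Subtract $\delta_\alpha-\ep_\beta$ times the column $\beta'\in K'$ from
the column $\beta\in K$.  The entry of the latter column in row
$\gamma\in R$ becomes $(\delta_\gamma-\delta_\alpha)z_{\gamma+\beta}$,
and its entries in the rows of $R'$ do not change.  Now $z$ occurs only
at I.  The complementary minor is of the same type, with $\ep_\beta$
replaced by $\delta_\alpha$.  The numbers are still distinct, because the
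row $\alpha\in R$ has been deleted.
\par
(iv) Suppose $z$ occurs at II and III only, so that $\alpha=\alpha'$.
Subtract $\delta_\alpha-\ep_\beta$ times the row $\alpha'\in R'$ from the
row $\alpha\in R$.  The entry of the latter row in column $\gamma\in K$
becomes $(\ep_\beta-\ep_\gamma)z_{\alpha+\gamma}$, and $z$ occurs only at
III.  The complementary minor is of the same type, with $\delta_\alpha$
replaced by $\ep_\beta$ and the column $\beta\in K$ deleted.
\par
In each case the induction hypothesis shows that some power of $z$ has a
nonzero coefficient.
\end{proof}
\begin{proof}[Proof of Theorem \ref{nonzero}, parts {\rm(a)} and {\rm(b)}]
In case (a) we have $\nu=r$, and $c(\si)$ is the number of cycles of
$\si$.  Put $z_j=1/(j-1)$, so that $\ell(k)=1$ for even $k$.  By
(\ref{frob}) and Lemma \ref{bottom}, the polynomial $L_{\theta,\kk}$ then
takes the value $\pm n!\,\Delta_\theta(f)$ with
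$f(j)=1/j=\int_0^1\xi^{j-1}d\xi$.  This is nonzero by Proposition
\ref{moment}.
\par
In case (b) we may now assume that the common value $k$ of the $k_i$ is
odd, so that $\nu=r+d$.  Let $(a_1,\dots,a_r\,|\,b_1,\dots,b_r)$ be the
Frobenius coordinates of $\theta$.  Then $V=\{a_i\}$ and $U=\{-1-b_i\}$.
By Proposition \ref{cost}, only permutations with $r$ cycles contribute
to (\ref{Ldef}).  Apply Lemma \ref{bottom} with $P_j=t^{c(kj)}\ell(kj)$.
We find that $L_{\theta,\kk}$ is $\pm n!\,k^r$ times the coefficient of
$t^d$ in $\det\bigl(g(a_i+b_l+1)\bigr)_{1\le i,l\le r}$, where
\[
g(j)=\begin{cases}z_{kj+1},&\text{$j$ even,}\\
-\frac12(kj+1)z_{kj+2}\,t,&\text{$j$ odd.}\end{cases}
\]
\par
The $i$th diagonal hook of $\theta$ has contents $-b_i,\dots,a_i$.  Its
excess of even over odd contents is $1$ if $a_i$ and $b_i$ are both even,
$-1$ if both are odd, and $0$ otherwise.  So we can choose
$\eta\in\{0,1\}$ with the following property.  If $A$ and $B$ are the
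sets of those $a_i$ and $b_i$ that are congruent to $\eta$ modulo 2, and
$A'$ and $B'$ are the sets of the remaining ones, then
\[
|A|-|B'|=|B|-|A'|=d .
\]
The entries containing $t$ are those in the blocks $A\times B$ and
$A'\times B'$.  A term of the determinant with $q$ factors from
$A'\times B'$ has $d+q$ factors from $A\times B$.  Hence the coefficient
of $t^d$ is obtained by replacing the block $A'\times B'$ with zeros and
setting $t=1$.
\par
Label the row $a$ by $\alpha=k(a+1)+1$ if $a\in A$, and by
$\alpha=k(a+1)$ if $a\in A'$.  Label the column $b$ by $\beta=kb+1$ if
$b\in B$, and by $\beta=kb$ if $b\in B'$.  The entries in $A\times B'$
and $A'\times B$ are then $z_{\alpha+\beta}$.  Those in $A\times B$ are
$(\delta_\alpha-\ep_\beta)z_{\alpha+\beta}$, with
\[
\delta_\alpha=-\frac\alpha2<0,\qquad\ep_\beta=\frac{\beta-1}2\ge0 .
\]
These numbers are distinct, so the determinant is nonzero by Lemma
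\ref{block}.
\end{proof}
We can now show that the bound in Proposition \ref{cost} is attained.
\begin{lem}
\label{attain}
Let $\kk\in\Z^n$, and suppose that $\theta$ is ordinary or that $e\ge r$.
Then some $\si\in\Sn$ has $\chi^\theta(\si)\ne0$ and $c(\si)=\nu$.
\end{lem}
\begin{proof}
By part (a) of Theorem \ref{nonzero}, the character $\chi^\theta$ is
nonzero on some cycle type with $r$ parts.  Let $q\le r$ be the number of
its odd parts.  If $\theta$ is ordinary, then part (b) with $k=1$ shows
that we may take $q=d$.  It remains to distribute the indices $1,\dots,n$
among cycles of these lengths.  Call an index $i$ even or odd according
to the parity of $k_i$.
\par
If $e<q$, then $\theta$ is ordinary and $q=d$.  Put the even indices into
different cycles of odd length.  Then exactly $d-e$ cycles have $k_C$
odd.  If $e\ge q$, put one even index into each cycle of odd length, and
divide the remaining places of each cycle into pairs.  Insert the odd
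indices one pair at a time, and fill what is left with even indices.
Then exactly $\bar w$ cycles have $k_C$ odd.  In both cases
$c(\si)\le\nu$, and Proposition \ref{cost} gives equality.
\end{proof}
Let $\mathcal P$ be the set of partitions $\Pi$ of $\{1,\dots,n\}$ formed
by the cycles of the permutations in Lemma \ref{attain}.  It is nonempty,
and depends only on $\theta$ and the parities of the $k_i$.  The sum of
$\chi^\theta(\si)$ over all $\si$ whose cycles form $\Pi\in\mathcal P$ is
the nonzero integer
\[
a_\Pi=\chi^\theta(\si)\prod_{C\in\Pi}(|C|-1)! .
\]
\begin{proof}[Proof of Theorem \ref{nonzero}, part {\rm(c)}]
We have
\[
L_{\theta,\kk}=\sum_{\Pi\in\mathcal P}a_\Pi\prod_{C\in\Pi}\ell(k_C) .
\]
The factors $\ell(k)$ and $\ell(k')$ involve the same variable only if
$|k-k'|\le1$.  So different $\Pi$ give different monomials, and nothing
cancels.
\end{proof}
\begin{proof}[Proof of Theorem \ref{sharp}]
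Fix the parities, and let $k_i=-m_i$ with $m_i\ge2$.  All large primes
are good for $\kk$.  For $m\ge2$ the sum $H(-m)$ is a polynomial in $p$
over $\Q$ with lowest term $b(m)p^{c(m)}$, where $b(m)=B_m$ for even $m$
and $b(m)=mB_{m-1}/2$ for odd $m$.  By Theorem \ref{char} and Proposition
\ref{cost}, the sum $S_\theta(\kk)$ is a polynomial in $p$ over $\Q$ with
no terms of degree less than $\nu$.  Its coefficient of $p^\nu$ is
\begin{equation}
\label{lead}
\sum_{\Pi\in\mathcal P}a_\Pi\prod_{C\in\Pi}b(m_C) .
\end{equation}
For the first assertion it suffices to choose the $m_i$ so that
(\ref{lead}) is nonzero.
\par
For $x\in\R_{>0}^n$ let $\phi_\Pi(x)=\sum_{C\in\Pi}x_C\log x_C$.  The
derivative $\partial^2\phi_\Pi/\partial x_i\partial x_j$ is nonzero
exactly when $i$ and $j$ lie in the same block of $\Pi$.  So the
$\phi_\Pi$ are distinct real-analytic functions, and we can fix an $x$ at
which their values are distinct.  For large $N$, let $m_i$ be whichever
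of $2\lfloor Nx_i/2\rfloor$ and $2\lfloor Nx_i/2\rfloor+1$ has the
required parity.  Euler's formula for $\zt(2j)$ and Stirling's formula
give
\[
\log|b(m)|=m\log m-(1+\log2\pi)m+O(\log m) .
\]
Since $m_C=Nx_C+O(1)$, it follows that
\[
\log\prod_{C\in\Pi}|b(m_C)|
=N\phi_\Pi(x)+N(\log N-1-\log2\pi)\sum_{i=1}^nx_i+O(\log N) .
\]
The second term does not depend on $\Pi$.  Thus for large $N$ the term of
(\ref{lead}) with the largest $\phi_\Pi(x)$ exceeds all the others
together in absolute value, and (\ref{lead}) is nonzero.
\par
Finally, fix a good prime $p$ at which the valuation is $\nu$, and add a
large multiple of $(p-1)p^\nu$ to each $k_i$.  The exponents become
positive, their parities are unchanged, and $p$ remains good.  By Euler's
theorem $S_\theta(\kk)$ is unchanged modulo $p^{\nu+1}$.
\end{proof}

\end{document}
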